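\documentclass{amsart}
\usepackage{amssymb}

\newcommand{\bbR}{\mathbb{R}}
\newcommand{\bbZ}{\mathbb{Z}}
\newcommand{\bbE}{\mathbb{E}}
\newcommand{\bbP}{\mathbb{P}}
\newcommand{\calF}{\mathcal{F}}
\newcommand{\calD}{\mathcal{D}}
\newcommand{\sL}{\mathsf{L}}
\newcommand{\sM}{\mathsf{M}}
\newcommand{\sR}{\mathsf{R}}
\newcommand{\eps}{\varepsilon}
\newcommand{\abs}[1]{\lvert #1\rvert}
\DeclareMathOperator{\trace}{Tr}
\DeclareMathOperator{\sig}{sig}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\begin{document}

\title[The sharp rate of spectral approximation]
{Approximating spectral invariants of Harper operators on graphs:
the sharp rate}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We estimate the distance between the von Neumann spectral density function
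of a discrete magnetic Laplacian (DML) and the normalized eigenvalue counting
function of its restriction to a finite union of fundamental domains. If the
union has boundary-to-volume ratio $\eps\leq1$, the error per vertex is at
most $\eps(5+7\log(1/\eps))$ at every energy. This holds for every countable
group, every magnetic field and every such union, and more generally for
weakly equivariant self-adjoint operators of bounded propagation. In this
class the rate is optimal: we construct a single operator over a solvable
group, and a regular exhaustion, for which the error is of exact order
$\eps\log(1/\eps)$.
\end{abstract}

\maketitle

\section{Introduction}

In \cite{MSY} Mathai, Schick and Yates settled a conjecture of \cite{MY}
about Sunada's discrete magnetic Laplacian (DML) \cite{Sun}. When the group
acting on the graph is amenable, they proved that the normalized counting
functions of the restrictions to a regular exhaustion tend to the spectral
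density function at every energy. Their theorem covers all weakly equivariant
self-adjoint operators of bounded propagation. It gives no rate.

The convergence is now known to be uniform in the energy, also for ergodic
families of operators; see Lenz and Veseli\'c \cite{LV} and Elek \cite{El2}.
Explicit errors were obtained by Lenz, Schwarzenberger and Veseli\'c
\cite{LSV} when the group is tiled by suitable F\o{}lner sets. For a periodic
operator and a set that is itself a tile, this method gives an error
proportional to the boundary. The work closest to ours is that of Pogorzelski
and Schwarzenberger \cite{PS}, which treats all amenable groups. Their
estimate involves an auxiliary system of quasi-tiles, and applies to sets
that are sufficiently invariant with respect to those tiles. Random versions
are in \cite{SSV} and \cite{KSSV}. Convergence of the jumps, without a rate,
has been extended to sofic approximations by Jaikin-Zapirain \cite{JZ} and to
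F\o{}lner balanced unimodular networks by Veprev \cite{Ve}. We know of no
earlier bound for the whole spectral density function, valid for all groups
and all finite sets, in terms of the boundary-to-volume ratio alone. Here we
find the best such bound, up to a constant factor.

Throughout, $X$ is a locally finite graph, identified with its vertex set, on
which a countable group $\Gamma$ acts freely with finite fundamental domain
$\calF$. Let $A$ be a bounded self-adjoint weakly $\Gamma$-equivariant
operator on $l^2(X)$ of bounded propagation, and let $F$ be its spectral
density function (see Section \ref{s:count}). A \emph{bond} is a pair of
distinct vertices $x,y$ with $A(x,y)\neq0$. For the DML of a simple graph the
bonds are the edges. For a finite nonempty $\Lambda\subset\Gamma$, let
$A_\Lambda$ be the compression of $A$ to $X_\Lambda=\Lambda\calF$, and put
\[
F_\Lambda(\lambda)=
\frac{\#\{\text{eigenvalues $\leq\lambda$ of $A_\Lambda$}\}}{\#\Lambda},
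\qquad
\eps(\Lambda)=\frac{\#\{\text{bonds leaving $X_\Lambda$}\}}{\#X_\Lambda}.
\]
Eigenvalues are counted with multiplicity, logarithms are natural, and
$\eps\log(1/\eps)$ means $0$ when $\eps=0$.

\begin{theorem}[Quantitative spectral approximation theorem]
\label{t:main}
For every finite nonempty $\Lambda\subset\Gamma$ with
$\eps=\eps(\Lambda)\leq1$,
\begin{equation}
\sup_{\lambda\in\bbR}\,\abs{F_\Lambda(\lambda)-F(\lambda)}
\leq\#\calF\cdot\eps\Bigl(5+7\log\frac1\eps\Bigr).
\end{equation}
\end{theorem}

Amenability is not assumed, and the constants do not depend on the group or
the operator. If $\Lambda_m$ is a regular exhaustion, that is, an increasing
F\o{}lner sequence with union $\Gamma$, then $\eps(\Lambda_m)\to0$. Thus
Theorem \ref{t:main} contains the main theorem of \cite{MSY}, and its proof
is independent of that result. A change of boundary condition of rank $r$,
such as the passage from Dirichlet to Neumann conditions, adds at most
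$r/\#\Lambda$ to the error.

The bound resembles Courant's remainder in Weyl's law \cite{Co}, which is
also a surface term multiplied by a logarithm. Since no logarithm occurs for
tiles, or for the jumps of $F$ (Lemma \ref{l:jumps}), one might hope to
remove it. This is impossible.

\begin{theorem}[Sharpness of the rate]
\label{t:sharp}
There are a finitely generated solvable group $\Gamma$, a
$\Gamma$-equivariant self-adjoint operator $A$ of bounded propagation with
integer entries and $\#\calF=3$, a constant $c>0$, and a regular exhaustion
$\Lambda_m$, such that $\eps_m=\eps(\Lambda_m)$ is positive and
\begin{equation}
F(0)-F_{\Lambda_m}(0)\geq c\,\eps_m\log\frac1{\eps_m}\qquad\forall m.
\end{equation}
\end{theorem}

This operator is not itself a DML. We do not know whether the logarithm is
needed for the DML alone, or for $\Gamma=\bbZ^d$.

Several ideas are borrowed. Theorem \ref{t:main}, proved in Section
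\ref{s:upper}, replaces quasi-tilings by Matheron's dead leaves partition
\cite{Ma}. Its cells are irregular random subsets of translates of
$X_\Lambda$. To compare them with $X_\Lambda$ we use the recursion
$p\mapsto p^2,\ 2p-p^2$ from Ar\i{}kan's polarization of the erasure channel
\cite{Ar}, with a potential function that is standard in that subject. A
similar logarithm appears in history-independent assignment
\cite{BKPTW}, \cite{Ku}. Theorem \ref{t:sharp}, proved in Section
\ref{s:lower}, uses matrices modelled on the diamond graphs and their cuts,
cf.\ \cite{GNRS}. These are generated inside one group ring by a binary
counter, following Grabowski's idea of simulating a machine in a group ring
\cite{Gr}.

\section{Counting functions of operators of bounded propagation}
\label{s:count}

We use the framework of \cite{MSY}, which includes the DML for every weakly
invariant weight function.

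\begin{definition}
An operator $A$ on $l^2(X)$ has \emph{bounded propagation} if its entries
$A(x,y)=\langle A\delta_y,\delta_x\rangle$ vanish whenever the distance from
$x$ to $y$ exceeds some constant. It is \emph{weakly $\Gamma$-equivariant} if
for each $\gamma\in\Gamma$ it commutes with a unitary $T_\gamma$ of the form
$T_\gamma\delta_x=t_\gamma(x)\delta_{\gamma x}$, where
$\abs{t_\gamma(x)}=1$. The \emph{spectral density function} of such a
self-adjoint operator is
\[
F(\lambda)=\sum_{x\in\calF}
\langle\chi_{(-\infty,\lambda]}(A)\delta_x,\delta_x\rangle.
\]
\end{definition}

Write $x\sim y$ for a bond. This relation is $\Gamma$-invariant and locally
finite. Let $e(S,T)$ be the number of bonds between disjoint sets $S$ and
$T$. For finite $S$, let $A_S$ be the compression of $A$ to $l^2(S)$. With
$\lambda$ fixed, let $N(S)$ be the number of eigenvalues $\leq\lambda$ of
$A_S$. Let $\sig(S)$ be the signature of $A_S$, the number of positive
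eigenvalues minus the number of negative ones. Conjugation by $T_\gamma$
shows that $N(\gamma S)=N(S)$.

\begin{lemma}
\label{l:add}
For any Hermitian matrix and disjoint finite sets $S,T$ of indices,
\begin{gather}
0\leq N(S\cup T)-N(S)\leq\#T,\label{e:interlace}\\
\abs{N(S\cup T)-N(S)-N(T)}\leq e(S,T).\label{e:add}
\end{gather}
Also $\abs{\sig(S\cup T)-\sig(S)}\leq\#T$ and
$\abs{\sig(S\cup T)-\sig(S)-\sig(T)}\leq2e(S,T)$.
\end{lemma}

\begin{proof}
The bounds by $\#T$ are Cauchy's interlacing theorem. Deleting a bond is a
perturbation with one positive and one negative eigenvalue. By the min-max
principle it changes $N$ by at most $1$ and the signature by at most $2$.
\end{proof}

Let $D(\lambda)$ and $D_\Lambda(\lambda)$ be the jumps of $F$ and $F_\Lambda$
at $\lambda$. The next lemma is the argument of \cite{El1} and \cite{MSY}
with the error made explicit. It is needed only in Section \ref{s:lower}.

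\begin{lemma}
\label{l:jumps}
For all $\lambda$, one has
$\abs{D_\Lambda(\lambda)-D(\lambda)}\leq\#\calF\cdot\eps(\Lambda)$.
\end{lemma}

\begin{proof}
Let $Z$ be the set of vertices of $X_\Lambda$ on bonds leaving $X_\Lambda$.
Let $P$ and $P'$ be the projections onto $l^2(X_\Lambda)$ and
$K=\ker(A-\lambda)$. The diagonal of $P'$ is $\Gamma$-invariant, so
$\trace(PP'P)=\#\Lambda\cdot D(\lambda)$. Elements of
$\ker(A_\Lambda-\lambda)$ that vanish on $Z$ belong to $K$. Hence this trace
is at least $\dim\ker(A_\Lambda-\lambda)-\#Z$. It is at most $\dim PK$, and
$A_\Lambda-\lambda$ maps $PK$ into $l^2(Z)$. So it is at most
$\dim\ker(A_\Lambda-\lambda)+\#Z$. Finally
$\#Z\leq\eps(\Lambda)\#X_\Lambda$.
\end{proof}

\section{The quantitative spectral approximation result}
\label{s:upper}

We begin by showing that a random subset with small boundary, containing
every vertex with the same probability, receives nearly its proportional
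share of the eigenvalues. No independence between vertices is required.

\begin{lemma}
\label{l:polar}
Let $Y\subset X$ be finite, and let $S$ be a random subset of $Y$ with
$\bbP(x\in S)=p$ for every $x\in Y$. Put $\beta=\bbE\,e(S,Y\setminus S)$.
Then for every integer $j\geq0$,
\[
\abs{\bbE N(S)-pN(Y)}\leq
j\beta+\Bigl(\frac{\sqrt3}{2}\Bigr)^{j}\sqrt{p(1-p)}\;\#Y.
\]
\end{lemma}

\begin{proof}
We use induction on $j$, for all random sets at once. Both $\bbE N(S)$ and
$pN(Y)$ lie in $[0,p\#Y]$. By \eqref{e:interlace}, both $N(Y)-\bbE N(S)$ and
$(1-p)N(Y)$ lie in $[0,(1-p)\#Y]$. So the left side is at most
$\min(p,1-p)\#Y$, which proves the case $j=0$.

Let $T$ be an independent copy of $S$, and put $S^+=S\cup T$ and
$S^-=S\cap T$. These sets contain each vertex with probabilities
$p^+=2p-p^2$ and $p^-=p^2$, whose mean is $p$. The cut function
$S\mapsto e(S,Y\setminus S)$ is submodular, as one checks bond by bond. The
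expected cuts of $S^\pm$ therefore satisfy $\beta^++\beta^-\leq2\beta$.

Apply \eqref{e:add} to $S^+=S\sqcup(T\setminus S)$ and to
$T=S^-\sqcup(T\setminus S)$, and subtract. This gives
\[
\abs{N(S^+)+N(S^-)-N(S)-N(T)}\leq2e(S,Y\setminus S).
\]
Taking expectations,
\begin{equation}
\label{e:step}
\abs{\bbE N(S)-pN(Y)}\leq
\beta+\tfrac12\sum_\pm\abs{\bbE N(S^\pm)-p^\pm N(Y)}.
\end{equation}
By the Cauchy--Schwarz inequality,
\begin{align*}
\sum_\pm\sqrt{p^\pm(1-p^\pm)}
&=\sqrt{p(1-p)}\,\bigl(\sqrt{1-p}\sqrt{2-p}+\sqrt p\sqrt{1+p}\bigr)\\
&\leq\sqrt3\sqrt{p(1-p)}.
\end{align*}
Inserting the case $j$ for $S^\pm$ into \eqref{e:step} gives the case $j+1$.
\end{proof}

For the rest of the section let $Y=X_\Lambda$, $\nu=\#\Lambda$ and
$b=e(Y,X\setminus Y)$. Each set $I_x=\{\gamma:x\in\gamma Y\}$ has $\nu$
elements. Put
\[
\nu_{xy}=\#(I_x\setminus I_y)=\#(I_y\setminus I_x).
\]
The map $(\gamma,x,y)\mapsto(\gamma^{-1}x,\gamma^{-1}y)$ is a bijection from
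the triples with $x\in\calF$, $y\sim x$ and $\gamma\in I_x\setminus I_y$ to
the bonds leaving $Y$. Since $\nu_{xy}$ is $\Gamma$-invariant,
\begin{equation}
\label{e:transport}
\sum_{x\in\calF}\sum_{y\sim x}\nu_{xy}=b,\qquad
\sum_{x\in Y}\sum_{y\sim x}\nu_{xy}=\nu b.
\end{equation}

Give the elements $\gamma\in\Gamma$ independent labels $\tau_\gamma$, uniform
in $[0,1]$. Assign each vertex $x$ to the element of $I_x$ with the smallest
label, and let $V_\gamma\subset\gamma Y$ be the set of vertices assigned to
$\gamma$. The cells $V_\gamma$, some of them empty, almost surely partition
$X$. We write $V_1$ for the cell of the identity.

\begin{corollary}
\label{c:cell}
For every integer $j\geq0$,
\[
\abs{\bbE N(V_1)-F_\Lambda(\lambda)}
\leq\frac1\nu\Bigl(jb+2\Bigl(\frac{\sqrt3}2\Bigr)^j\#Y\Bigr).
\]
\end{corollary}

\begin{proof}
Condition on $\tau_1=t$. Every $x\in Y$ then belongs to $V_1$ with the same
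probability $p_t=(1-t)^{\nu-1}$. Let $x,y\in Y$. If $x\in V_1$ and
$y\notin V_1$, then all labels in $I_x\setminus\{1\}$ exceed $t$, and some
label in $I_y\setminus I_x$ is less than $t$. This has probability at most
$p_t\nu_{xy}t$. By \eqref{e:transport}, the conditional expectation $\beta_t$
of $e(V_1,Y\setminus V_1)$ is at most $\nu b\,t(1-t)^{\nu-1}$. Hence
\[
\int_0^1p_t\,dt=\frac1\nu,\qquad
\int_0^1\beta_t\,dt\leq\frac b\nu,\qquad
\int_0^1\sqrt{p_t}\,dt\leq\frac2\nu.
\]
Apply Lemma \ref{l:polar} for each $t$ and integrate.
\end{proof}

It remains to compare the cell with the infinite operator. We use the usual
trace on covariant random operators, cf.\ \cite{AL}.

\begin{theorem}
\label{t:cell}
For every $\lambda$, one has $\abs{F(\lambda)-\bbE N(V_1)}\leq2b/\nu$.
\end{theorem}

\begin{proof}
Let $\Gamma$ act on $\Omega=[0,1]^\Gamma$ by
$(\gamma\tau)_{\gamma'}=\tau_{\gamma^{-1}\gamma'}$. Consider the essentially
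bounded measurable fields $B=(B_\tau)$ of operators on $l^2(X)$ such that
$B_{\gamma\tau}=T_\gamma B_\tau T_\gamma^*$ almost surely. They are the
decomposable operators on $L^2(\Omega;l^2(X))$ that commute with a family of
unitaries, so they form a von Neumann algebra $\mathcal M$. Put
\[
\trace_{\mathcal M}B=\bbE\sum_{x\in\calF}B_\tau(x,x).
\]
Since $\bbE\abs{B_\tau(\gamma x,\gamma y)}^2=\bbE\abs{B_\tau(x,y)}^2$,
summation over orbits gives
$\trace_{\mathcal M}B^*B=\trace_{\mathcal M}BB^*$, and shows that this number
vanishes only for $B=0$. Thus $\trace_{\mathcal M}$ is a faithful normal
finite trace.

Both $A$ and $A'=\bigoplus_\gamma A_{V_\gamma}$ lie in $\mathcal M$. The
spectral distribution of $A$ with respect to this trace is $F$. That of $A'$
is
\begin{align*}
F'(\lambda)&=\sum_{x\in\calF}\sum_{\gamma\in\Gamma}
\bbE\bigl[1_{x\in V_\gamma}\,
\chi_{(-\infty,\lambda]}(A_{V_\gamma})(x,x)\bigr]\\
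&=\sum_{x\in\calF}\sum_{\gamma\in\Gamma}
\bbE\bigl[1_{\gamma^{-1}x\in V_1}\,
\chi_{(-\infty,\lambda]}(A_{V_1})(\gamma^{-1}x,\gamma^{-1}x)\bigr]
=\bbE N(V_1).
\end{align*}

Let $q\in\mathcal M$ be the coordinate projection onto the endpoints of the
bonds that join different cells. Then $(A-A')(1-q)=0$. If $x$ and $y$ lie in
different cells, the smallest label in $I_x\cup I_y$ lies outside
$I_x\cap I_y$. This has probability at most $2\nu_{xy}/\nu$, so
\eqref{e:transport} gives $\trace_{\mathcal M}q\leq2b/\nu$.

The ranges of $\chi_{(-\infty,\lambda]}(A)$, $\chi_{(\lambda,\infty)}(A')$
and $1-q$ have zero intersection. Indeed, a unit vector $\psi$ in all three
would satisfy
$\lambda\geq\langle A\psi,\psi\rangle=\langle A'\psi,\psi\rangle>\lambda$.
The three complementary projections therefore have join $1$, and so
\[
(\#\calF-F(\lambda))+F'(\lambda)+\trace_{\mathcal M}q\geq\#\calF.
\]
Thus $F(\lambda)-F'(\lambda)\leq2b/\nu$. Exchanging $A$ and $A'$ gives the
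other inequality.
\end{proof}

Theorem \ref{t:main} now follows. Since $b=\eps\#Y$ and $\#Y=\nu\#\calF$,
Corollary \ref{c:cell} and Theorem \ref{t:cell} give
\[
\abs{F_\Lambda(\lambda)-F(\lambda)}\leq
\#\calF\,\bigl((j+2)\eps+2(\sqrt3/2)^j\bigr).
\]
If $\eps=0$, let $j\to\infty$. Otherwise take $j=\lceil7\log(1/\eps)\rceil$.
As $7\log(2/\sqrt3)>1$, we have $(\sqrt3/2)^j\leq\eps$, and the stated bound
results.

\section{The sharpness result}
\label{s:lower}

We first construct matrices $G_k$ that can be cut along $2^k$ bonds in two
different ways, with signatures differing on average by about $k2^{k-1}$. We
then place all of them inside one equivariant operator. Real symmetric
matrices are identified with quadratic forms.

\begin{lemma}
\label{l:lagrange}
Let $\Phi$ be a real quadratic form in the variables $u$, and let $\phi$ be a
linear map. The form $\Phi(u)+2\langle z,\phi(u)\rangle$ in the variables
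$(u,z)$ has the same signature as the restriction of $\Phi$ to $\ker\phi$.
\end{lemma}

\begin{proof}
Write $u=u_0+u_1$, with $u_0\in\ker\phi$ and $u_1$ in a fixed complement.
Since $\phi$ is injective on that complement, translating $z$ by a linear
function of $u$ absorbs all terms of $\Phi$ that involve $u_1$. The form
becomes $\Phi(u_0)+2\langle z,\phi(u_1)\rangle$, and the second summand has
signature zero.
\end{proof}

Let $W_j=\{0,1\}^j$ be the set of binary words of length $j$, so that $W_0$
consists of the empty word. We define forms $G_j$ recursively. Among the
vertices of $G_j$ are three \emph{layers} $\sL,\sM,\sR$, each a copy of
$W_j$. Every vertex $v$ carries a \emph{label} $B(v)\subset W_j$.

The form $G_0$ has three vertices and equals $2u_\sM(u_\sL-u_\sR)$. The label
is $\emptyset$ on $\sL$, and $W_0$ on $\sM$ and $\sR$.

For $j\geq1$, take three new layers and four copies $G^{ib}$ of $G_{j-1}$,
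where $i,b\in\{0,1\}$. Let $\sigma$ change the first letter of a word. Let
$\sL_b,\sM_b,\sR_b$ be the halves of the new layers consisting of the words
that begin with $b$, each identified with $W_{j-1}$. Write $u^{ib}$ for the
variables of $G^{ib}$. Then $G_j$ is the sum of the four copies and of
\begin{multline}
\label{e:gadget}
5\langle\sigma u_\sL,u_\sL\rangle+10\langle u_\sM,u_\sM\rangle
-\langle(5\sigma+10)u_\sR,u_\sR\rangle\\
+2\sum_{b}\Bigl(\langle u_{\sL_b},u^{0b}_\sL\rangle
-\langle u^{0b}_\sR,u_{\sM_b}\rangle
+\langle u_{\sM_b},u^{1b}_\sL\rangle
-\langle u^{1b}_\sR,u_{\sR_b}\rangle\Bigr).
\end{multline}
The label is $\emptyset$ on $\sL$, $bW_{j-1}$ on $\sM_b$, and $W_j$ on $\sR$.
A vertex with label $B$ in $G_{j-1}$ receives the label $bB$ in $G^{0b}$, and
the label $bW_{j-1}\cup\bar bB$ in $G^{1b}$. Here $\bar b=1-b$, and
juxtaposition means prefixing a letter.

Fix $k\geq1$ and put $n=2^k$. The copies of $G_j$ that occur in the
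construction of $G_k$ are its \emph{blocks of level $j$}. The following facts
about the labels in $G_k$ follow by induction. In a block of level $j$, the
label has constant values $B_-$ on $\sL$ and $B_+$ on $\sR$, and all labels
in the block lie between these. The number $\#B_-$ is divisible by $2^j$, and
$\#(B_+\setminus B_-)=2^j$. If $j\geq1$, the labels on $\sM_0$ and $\sM_1$
are obtained by adding to $B_-$ two complementary halves of
$B_+\setminus B_-$. The only bonds whose ends have different labels are the
bonds from $\sL$ to $\sM$ in blocks of level $0$.

A family $\calD$ of subsets of $W_k$ is \emph{hereditary} if it is closed
under taking subsets. Write $S(\calD)=\{v:B(v)\in\calD\}$, and let $g(\calD)$
be the signature of $G_k$ on $S(\calD)$. Let $\operatorname{ones}(t)$ be the
sum of the binary digits of $t$.

\begin{lemma}
\label{l:gadget}
The form $G_k$ has signature zero. If $\calD$ is hereditary, then at most $n$
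bonds leave $S(\calD)$, and:
\begin{enumerate}
\item $\abs{g(\calD)}\leq n(k+1)$;
\item if $\calD=\{B:r\notin B\}$ with $r\in W_k$, then
$\abs{g(\calD)}\leq n$;
\item if $\calD=\{B:\#B\leq t\}$ with $0\leq t<n$, then
$\abs{g(\calD)-n\operatorname{ones}(t)}\leq n$.
\end{enumerate}
\end{lemma}

\begin{proof}
Suppose that a whole block is attached to the other variables of a form only
through terms $2\langle z,u_\sL\rangle-2\langle z',u_\sR\rangle$. We claim
that deleting the block and imposing $z=z'$ preserves the signature. Apply
the claim inductively to its four sub-blocks or, at level $0$, apply Lemma
\ref{l:lagrange} to $u_\sM$. This identifies all remaining layers of the
block with one vector $u$, and the first line of \eqref{e:gadget} cancels.
The only term left that involves $u$ is $2\langle u,z-z'\rangle$, so Lemma
\ref{l:lagrange} proves the claim. With no variables attached, the same
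reduction shows that $G_k$ has signature zero.

We may now assume that $S=S(\calD)$ is neither empty nor everything. Call a
block \emph{crossing} if $B_-\in\calD$ and $B_+\notin\calD$. Then $G_k$
itself is crossing, and every other block is crossing, contained in $S$, or
disjoint from $S$. In a crossing block of positive level, put $\chi_b=1$ if
$\sM_b\subset S$, and $\chi_b=0$ otherwise. If $\chi_b=1$, then $G^{0b}$ lies
in $S$ and $G^{1b}$ is crossing. If $\chi_b=0$, then $G^{0b}$ is crossing and
$G^{1b}$ misses $S$. So there are $2^{k-j}$ crossing blocks of level $j$, and
exactly $n$ bonds leave $S$.

Each crossing block of level $0$ has one vertex in $S$. Delete these $n$
vertices, which changes the signature by at most $n$. Next use the claim to
remove every sub-block $G^{0b}\subset S$ of a crossing block. The variables
that remain are the layers $\sL$ of the crossing blocks of levels
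$1,\dots,k$. On such a layer of level $j$ the form is
\[
\begin{pmatrix}10\chi_0&5\\5&10\chi_1\end{pmatrix}\otimes1_{2^{j-1}}.
\]
The $2\times2$ matrix has eigenvalues $\pm5$, or $5(1\pm\sqrt2)$, or $5$ and
$15$, according as $\chi_0+\chi_1$ is $0$, $1$ or $2$. All of these exceed
$2$ in absolute value. Each variable is coupled to at most two variables in
other layers, with coefficient $1$. The coupling thus has norm at most $2$,
and can be turned off without passing through a singular matrix. Therefore
\[
\Bigl\lvert g(\calD)-\sum_{j=1}^k2^j\,
\#\{\text{crossing blocks of level $j$ with $\chi_0=\chi_1=1$}\}
\Bigr\rvert\leq n.
\]
This proves (1). In case (2), a crossing block has $r\in B_+\setminus B_-$,
so exactly one of $\chi_0,\chi_1$ equals $1$. In case (3), both equal the
binary digit of $t$ of weight $2^{j-1}$.
\end{proof}

Identify $\bbZ^n$ with $\bbZ^{W_k}$. For a finite nonempty
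$\Delta\subset\bbZ^n$, define
\[
\Sigma(\Delta)=\frac1{\#\Delta}\sum_{x\in\bbZ^n}
\sig\bigl(\{v:x+1_{B(v)}\in\Delta\}\bigr),
\]
where the signatures are those of restrictions of $G_k$. The coordinate faces
of a simplex produce cuts of type (2), and its diagonal face produces cuts of
type (3). The next result exploits this difference.

\begin{corollary}
\label{c:simplex}
For fixed $k$, $\Sigma(\Delta)\to0$ along cubes of increasing side. If
$k\geq176$ and
\[
\Delta=\Bigl\{y\in\bbZ^n:y_r\geq0\ \forall r,\ \sum_ry_r\leq T\Bigr\},
\qquad T=20n^2-n,
\]
then $\Sigma(\Delta)\geq nk/80$. Moreover, a unit step in any given
coordinate direction takes a proportion $1/(20n)$ of this simplex outside it.
\end{corollary}

\begin{proof}
Points with $x+\{0,1\}^n\subset\Delta$ contribute zero, by Lemma
\ref{l:gadget}. This proves the statement about cubes.

For the simplex, put $\delta=1/20$ and $p=n/(T+n)=\delta/n$. Let $y$ be
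uniform in $\Delta$, and put $y_\infty=T-\sum_ry_r$. From
$\#\Delta=\binom{T+n}n$ we get $\bbP(y_r=0)=\bbP(y_\infty=0)=p$, which proves
the last assertion. The probability $\bbP(y_\infty=t)$ decreases with $t$,
and $\bbP(y_\infty=t\mid y_\infty\geq t)=n/(T-t+n)\geq p$. Hence
\[
p(1-\delta)\leq\bbP(y_\infty=t)\leq p\qquad(0\leq t<n).
\]
Conditioning on $y_r=0$ gives the same distribution in one dimension less,
with a smaller value of $p$. Thus
\[
\bbP(y_r=0\ \forall r\in J)\leq p^{\#J},\qquad
\bbP(y_r=0,\ y_\infty=t)\leq p^2.
\]

Every $x$ that contributes to $\Sigma(\Delta)$ is uniquely of the form
$y-1_J$, with $y\in\Delta$ and $y_r=0$ for $r\in J$. The set belonging to $x$
is $S(\calD)\setminus S(\calD')$, for the hereditary families
\[
\calD=\Bigl\{B:\sum_rx_r+\#B\leq T\Bigr\},\qquad
\calD'=\{B\in\calD:J\not\subset B\}.
\]
By Lemmas \ref{l:add} and \ref{l:gadget}, its signature is within $2n$ of
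$g(\calD)-g(\calD')$. It equals $g(\calD)$ when $J=\emptyset$. We divide the
points $x$ into three classes.

If $J=\emptyset$, the signature is zero for $y_\infty\geq n$. For
$y_\infty=t<n$ it is at least $n\operatorname{ones}(t)-n$. Since
$\sum_{t<n}\operatorname{ones}(t)=nk/2$, this class contributes at least
$n\delta\bigl((1-\delta)k/2-1\bigr)$ to $\Sigma(\Delta)$.

If $J=\{r\}$ and $y_\infty\geq n$, then $\calD$ is the family of all subsets
and $\calD'=\{B:r\notin B\}$. The signature is at least $-3n$, and this class
contributes at least $-3n\delta$.

The number of remaining points, divided by $\#\Delta$, is at most
\[
n^2p^2+\sum_{i\geq2}\binom nip^i\leq2\delta^2.
\]
Each has signature at least $-2n(k+2)$. Adding the three contributions,
\[
\Sigma(\Delta)\geq
n\delta\Bigl(\frac{(1-\delta)k}2-4-4\delta(k+2)\Bigr)\geq\frac{nk}{80}.
\qedhere
\]
\end{proof}

We now define the group and the operator, which do not depend on $k$. Let
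$H=(\bbZ/2)\wr\bbZ$. Its elements are pairs $(h,d)$, where $h$ is a finitely
supported binary sequence indexed by $\bbZ$, and $d\in\bbZ$. Let $e_i$ be the
sequence with a single $1$ in position $i$. On functions of a finitely
supported binary sequence $c$, consider the operators
\[
(\xi_i\psi)(c)=\psi(c+e_i),\qquad(\zeta_i\psi)(c)=(-1)^{c_i}\psi(c)
\qquad(i\in\bbZ).
\]
They generate a nilpotent group $E$ containing the central element
$\omega=-1$. Let $(h,d)\in H$ act on $E$ by shifting indices by $d$, and on
the group $\bbZ^{(H)}$ of finitely supported integer functions on $H$ by left
translation. Put
\[
\Gamma=(\bbZ^{(H)}\times E)\rtimes H.
\]
This group is solvable. It has five generators $s,\eta,\ell,\xi,\zeta$, whose
right multiplications change the coordinates of $(f,g,h,d)$ by
\[
d\mapsto d+1,\quad h\mapsto h+e_d,\quad f\mapsto f+\delta_{(h,d)},\quad
g\mapsto g\xi_d,\quad g\mapsto g\zeta_d,
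\]
respectively. Let $X=\Gamma\times\{\sL,\sM,\sR\}$ be the product of the
Cayley graph with a triangle. The group acts on the left, and
$\calF=\{1\}\times\{\sL,\sM,\sR\}$. Write
$(\rho(a)\psi)(\gamma)=\psi(\gamma a)$, and put
\[
a_0=s^{-1},\qquad a_1=\eta\xi s^{-1},\qquad
P_\pm=\tfrac14(1-\rho(\omega))(1\pm\rho(\zeta)).
\]
With rows and columns in the order $\sL,\sM,\sR$, define
\begin{gather*}
C=\begin{pmatrix}
P_+\rho(a_0)&P_-\rho(\ell)&0\\
P_+\rho(a_1)&0&-P_+\rho(a_0)-P_-\\
0&0&-P_+\rho(a_1)
\end{pmatrix},\\
A=C+C^*+
\operatorname{diag}\bigl(5P_+\rho(\eta),\ 10P_+,\ -P_+(5\rho(\eta)+10)\bigr).
\end{gather*}
The involution $\eta$ commutes with $\zeta$ and $\omega$, so $A$ is
self-adjoint. It is equivariant and has bounded propagation. The operator
$4A$ has integer entries, and has the same bonds and the same counting
functions at zero. So it suffices to treat $A$.

\begin{theorem}
\label{t:transfer}
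Let $\Delta\subset\bbZ^n$ be finite and nonempty. Suppose that a unit step in
any given coordinate direction takes a proportion at most $1/(2n)$ of
$\Delta$ outside $\Delta$. Then there is a finite nonempty
$\Lambda\subset\Gamma$ such that $\#(\Lambda a\setminus\Lambda)\leq
\#\Lambda/n$ for each of the five generators $a$ and their inverses, and
\begin{equation}
\label{e:transfer}
\Bigl\lvert\frac{2\sig(X_\Lambda)}{\#X_\Lambda}
-\frac{\theta\,\Sigma(\Delta)}{n^2}\Bigr\rvert\leq\frac2n,
\qquad\text{where }\theta=\frac16\Bigl(1-\frac1{4n}\Bigr)\geq\frac17.
\end{equation}
\end{theorem}

\begin{proof}
Put $\mu=4kn$. Let $H_\mu$ consist of the $(h,d)$ with $h$ supported in
$[1,\mu]$ and $d\in[1,\mu]$. Let $E_\mu$ be generated by the $\xi_i$ and
$\zeta_i$ with $i\in[1,\mu]$. Define a surjective homomorphism
$\pi\colon\bbZ^{H_\mu}\to\bbZ^{W_k}$ by sending $\delta_{(h,d)}$ to the basis
vector indexed by the word $h_{d+k}\cdots h_{d+1}$. Choose an isomorphism
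$\bbZ^{H_\mu}\cong\bbZ^n\times\bbZ^\kappa$ whose first component is $\pi$.
For a large integer $Q$, put
\[
\Lambda=\{(f,g,h,d):f\in\Delta\times[0,Q)^\kappa,\ g\in E_\mu,\
(h,d)\in H_\mu\}.
\]
This set is preserved by $\eta$, $\xi$ and $\zeta$. The proportion taken
outside by $s^{\pm1}$ is $1/\mu$. For $\ell^{\pm1}$ it is at most
$1/(2n)+O(1/Q)$, where implied constants may depend on everything except $Q$.
This proves the first assertion for large $Q$.

The group $E_\mu$ has order $2\cdot4^\mu$. The summand $\omega=-1$ of its
group algebra has dimension $4^\mu$ and maps onto the full matrix algebra of
$l^2(\{0,1\}^\mu)$, so it is isomorphic to that algebra. The part $\omega=-1$
of the regular representation is therefore $2^\mu$ copies of
$l^2(\{0,1\}^\mu)$. On the part $\omega=1$ the operator $A$ vanishes. It
follows that $A_\Lambda$ is equivalent to the sum of a zero operator and
$2^\mu$ copies of a matrix $\tilde A$, described as follows.

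A \emph{configuration} is a tuple $q=(f,c,h,d)$ with $f\in\bbZ^{H_\mu}$,
$c\in\{0,1\}^\mu$ and $(h,d)\in H_\mu$. The generators $s,\eta,\ell$ act as
before, and $\xi$ changes $c_d$. The projections $P_+$ and $P_-$ select the
configurations with $c_d=0$ and $c_d=1$. The vertices are the pairs
$(\sL,q)$, $(\sM,q)$, $(\sR,q)$. For $c_d=0$ we have the symmetric entries
\[
\begin{array}{lr@{\qquad\qquad}lr}
(\sL,q),\ (\sL,qa_0):&1,&(\sL,q),\ (\sL,q\eta):&5,\\
(\sM,q),\ (\sR,qa_0):&-1,&(\sR,q),\ (\sR,q\eta):&-5,\\
(\sM,q),\ (\sL,qa_1):&1,&(\sM,q),\ (\sM,q):&10,\\
(\sR,q),\ (\sR,qa_1):&-1,&(\sR,q),\ (\sR,q):&-10,
\end{array}
\]
omitting any that would require $d=0$. For $c_d=1$ we have the entry $1$
between $(\sL,q)$ and $(\sM,q\ell)$, and the entry $-1$ between $(\sM,q)$ and
$(\sR,q)$. The matrix $\tilde A$ is the restriction to the set $\tilde Y$ of
vertices with $f\in\Delta\times[0,Q)^\kappa$. Thus
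\begin{equation}
\label{e:reduced}
\#\tilde Y=3\mu4^\mu Q^\kappa\#\Delta,\qquad
\frac{2\sig(X_\Lambda)}{\#X_\Lambda}=\frac{\sig\tilde A}{\#\tilde Y}.
\end{equation}

Call a vertex \emph{good} if there is an index $d_0\leq d$ with $c_{d_0}=1$,
and the largest such index satisfies $d-d_0\leq k$ and $d_0\leq\mu-k$. If
$k<d\leq\mu-k$, a vertex is good unless $c_{d-k}=\dots=c_d=0$. The proportion
of $\tilde Y$ that is not good is therefore at most
$2k/\mu+2^{-k-1}=1/n$.

We claim that, with $f$ unrestricted, the matrix on the good vertices is a
direct sum of copies of $G_k$. For $0\leq j\leq k$, specify a block of level
$j$ by the following data: an index $d_0\in[1,\mu-k]$; a \emph{base}
$f\in\bbZ^{H_\mu}$; a sequence $c$ with $c_{d_0}=1$ that vanishes on
$(d_0,d_0+j]$; and the values of $h$ outside $(d_0,d_0+j]$. For $w\in W_j$,
let $h(w)$ extend these values by $h_{d_0+j}\cdots h_{d_0+1}=w$. For
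$B\subset W_j$ put
\[
f_B=f+\sum_{w\in B}\delta_{(h(w),d_0)}.
\]
To the vertex $w$ in a layer of $G_j$, with label $B$, assign the vertex with
the same layer name and with configuration $(f_B,c,h(w),d_0+j)$. For
$j\geq1$, the sub-block $G^{ib}$ is the block of level $j-1$ obtained by
setting $c_{d_0+j}=i$ and $h_{d_0+j}=b+i \pmod 2$. Its base is $f$ if $i=0$,
and $f_{bW_{j-1}}$ if $i=1$.

Under this assignment the entries for $c_d=1$ are those of $G_0$. The left
column of the table is the second line of \eqref{e:gadget}, and the right
column is the first line. Each good vertex lies in a layer of exactly one
block. Each block of level $j<k$ is a sub-block of exactly one block of level
$j+1$, since $i$, $b$ and the base can be recovered from its data. This
accounts for all entries between good vertices, and proves the claim.

In a block of level $k$ with base $f$, the vertex $v$ has first coordinate
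$f_{B(v)}$, and
\[
\pi(f_{B(v)})=\pi(f)+1_{B(v)}.
\]
There are $(\mu-k)2^{\mu-k}2^{\mu-k-1}$ such blocks for each base. Of those
that meet $\tilde Y$, all but $O(Q^{\kappa-1})$ have the
$\bbZ^\kappa$-components of all their vertices in $[0,Q)^\kappa$. Hence the
signature of $\tilde A$ on the good vertices of $\tilde Y$ is
\[
\frac{(\mu-k)4^\mu}{2n^2}\,Q^\kappa\,\#\Delta\cdot\Sigma(\Delta)
+O(Q^{\kappa-1}).
\]
By Lemma \ref{l:add}, restoring the other vertices changes this by at most
$\#\tilde Y/n$. Together with \eqref{e:reduced}, this gives
\eqref{e:transfer} for large $Q$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:sharp}]
For an element $a$ of word length $l$, the sets of Theorem \ref{t:transfer}
satisfy $\#(\Lambda a\setminus\Lambda)\leq l\,\#\Lambda/n$. They therefore
form a F\o{}lner sequence as $k\to\infty$, and $\eps(\Lambda)\leq C_0/n$ for
a constant $C_0\geq1$ depending only on $A$. Note also that
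\begin{equation}
\label{e:sigF}
\frac{\sig(X_\Lambda)}{\#\Lambda}=3-2F_\Lambda(0)+D_\Lambda(0).
\end{equation}

For each $k$, first take $\Delta$ to be a cube large enough that Theorem
\ref{t:transfer} applies and $\abs{\Sigma(\Delta)}\leq1$. By
\eqref{e:transfer}, the left side of \eqref{e:sigF} tends to zero as
$k\to\infty$. Theorem \ref{t:main} and Lemma \ref{l:jumps} then give
\[
3-2F(0)+D(0)=0.
\]

Now take $\Delta$ to be the simplex of Corollary \ref{c:simplex}. Subtract
the last identity from \eqref{e:sigF}, and use \eqref{e:transfer} and Lemma
\ref{l:jumps}. For all sufficiently large $k$ we obtain
\[
F(0)-F_\Lambda(0)\geq
\frac34\Bigl(\frac k{560\,n}-\frac2n\Bigr)-\frac{3C_0}{2n}
\geq\frac k{1000\,n}.
\]
In particular $\eps=\eps(\Lambda)$ is positive, by Theorem \ref{t:main}. The
function $\eps\log(1/\eps)$ increases near zero, so for large $k$ it is at
most $(C_0/n)\log n\leq C_0k/n$. This is the required inequality, with
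$c=1/(1000C_0)$.

Finally, every finite subset of $\Gamma$ is contained in a left translate of
each sufficiently late member of a F\o{}lner sequence. Left translation
changes neither $F_\Lambda$ nor $\eps(\Lambda)$. After passing to a
subsequence and translating, the sets therefore increase to $\Gamma$ and form
a regular exhaustion.
\end{proof}

\end{document}
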